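\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathcal K}
\def\P{\mathcal P}
\def\T{\mathcal T}

\title[Collapse of thin parts]{Half dimensional collapse of thin parts in bounded nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on complete $n$-manifolds of bounded nonpositive curvature. First, up to changing the Margulis parameter by a factor depending only on $n$, the thin part of the universal cover is homotopy equivalent to a complex of dimension less than $\lfloor n/2\rfloor$. This needs no hypothesis on volume or on closed geodesics. Second, if the volume is finite and there are no arbitrarily short closed geodesics, then the lifted end itself is homotopy equivalent to such a complex.
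\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian $n$-manifold, $n\geq2$, with sectional curvature $-1\leq K\leq0$. Let $X$ be its universal cover and $\Gamma$ its fundamental group. We study the topology of the thin part
\[
X_{<\epsilon}=\{x\in X\mid d(x,gx)<\epsilon\text{ for some }g\in\Gamma\setminus\{1\}\},
\]
whose image in $M$ we denote by $M_{<\epsilon}$. Useful examples are locally symmetric spaces, products of surfaces with cusps or short geodesics, and Gromov's finite volume graph manifolds of infinite topological type \cite{Gr}.

Avramidi and Nguyen-Phan \cite{ANP} discovered that the thin part behaves like a complex of less than half the dimension of $M$. They assume that $M$ has finite volume (or injectivity radius tending to zero) and no arbitrarily short closed geodesics. They prove that, for small $\epsilon$, any map of a finite polyhedron into $X_{<\epsilon}$ factors up to homotopy through a polyhedron of dimension $\lfloor n/2\rfloor-1$. Their method pushes the polyhedron to infinity along divergent rays, and uses both hypotheses. When short geodesics are allowed, the best result we know of is due to Avramidi \cite{Av}: if $M$ is tame, of finite volume and $n\geq 3$, the lifted end has no homology in degrees $\geq n-2$.

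We remove both hypotheses, and we replace the statement about finite polyhedra by a homotopy equivalence.

\begin{theorem}\label{main}
There are constants $\epsilon_n>0$ and $C_n\geq1$, depending only on $n$, with the following property. For every complete $n$-manifold $M$ with $-1\leq K\leq0$ and every $0<\epsilon\leq\epsilon_n$, there is a $\Gamma$-invariant open set $T_\epsilon$ such that
\begin{itemize}
\item[a)] $X_{<\epsilon/C_n}\subset T_\epsilon\subset X_{<\epsilon}$, and
\item[b)] $T_\epsilon$ is homotopy equivalent to a CW complex of dimension at most $\lfloor n/2\rfloor-1$.
\end{itemize}
\end{theorem}

The manifold may be closed, or have infinite volume, or have infinitely generated fundamental group.

Call $M$ \emph{tame} if it is the interior of a compact manifold with boundary. We then write $E\subset M$ for an open collar of the boundary and $\widetilde E$ for its preimage in $X$. Under the hypotheses of \cite{ANP}, a theorem of Gromov and Schroeder \cite[Appendix 2]{BGS} says that $M$ is tame, and one can take $E=M_{<\epsilon}$ for small $\epsilon$.

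\begin{theorem}\label{ends}
Suppose that $M$ is noncompact, tame and of finite volume.
\begin{itemize}
\item[a)] $\widetilde E$ is a homotopy retract of a complex of dimension at most $\lfloor n/2\rfloor-1$.
\item[b)] If $M$ has no arbitrarily short closed geodesics, then $\widetilde E$ is homotopy equivalent to $T_\epsilon$ for all small $\epsilon$, and hence to a complex of dimension at most $\lfloor n/2\rfloor-1$.
\end{itemize}
\end{theorem}

The next consequence does not need tameness.

\begin{corollary}\label{cd}
If $M$ has finite volume, then $H^k(\Gamma;\Z\Gamma)=0$ for $k<\lceil n/2\rceil$, and $\Gamma$ has cohomological dimension at least $\lceil n/2\rceil$.
\end{corollary}

\subsection*{Optimal examples}
The dimension bounds are attained by a product of $\lfloor n/2\rfloor$ punctured tori, times a circle if $n$ is odd. Further extremal examples are built in \cite{ANP2}.

One cannot take $T_\epsilon=X_{<\epsilon}$ in Theorem \ref{main}. Let $\Gamma$ act on $\mathbb C\times\R$ by the maps $(z,t)\mapsto(i^kz+\lambda,\,t+k/2)$, with $k\in\Z$ and $\lambda\in\Z[i]$. Only the screw motions with $k=\pm1$ move some point less than $3/4$. So $X_{<3/4}$ is the product of $\R$ with the union of the discs of radius $\sqrt{5/32}$ about the points of a square lattice of side $1/\sqrt2$. Neighboring discs overlap but miss the centers of the squares. Thus $H_1(X_{<3/4})\neq0$, although $n=3$. Rescaling gives such an example for every $\epsilon$.

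\subsection*{Low dimensional collapse}
A homotopy retract of a graph has aspherical components with free fundamental groups. So Theorem \ref{ends}(a) gives the following.

\begin{corollary}
If $M$ is tame, of finite volume and $n\leq5$, then each component $E_0$ of $E$ is aspherical and the kernel of $\pi_1E_0\to\pi_1M$ is free.
\end{corollary}

In \cite{ANP} this kernel is shown to be locally free when there are no short closed geodesics.

\subsection*{An equivariant form of collapse}
In the arithmetic case the thin part maps equivariantly to the rational Tits building by a homotopy equivalence. We obtain a statement of this kind under one extra hypothesis.

\begin{theorem}\label{equivariant}
In Theorem \ref{main}, suppose that no element of $\Gamma$ has translation length in the interval $(0,\epsilon)$. Then there are a $\Gamma$-CW complex $\Delta$ of dimension at most $\lfloor n/2\rfloor-1$ and a $\Gamma$-map $T_\epsilon\to\Delta$ that is a homotopy equivalence.
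\end{theorem}

\begin{remark}
We do not know whether the extra hypothesis can be dropped, even in the setting of Theorem \ref{ends}(b). We also do not address the refinements in \cite{ANP} involving ranks of abelian subgroups and the dimension of the Tits boundary.
\end{remark}

\noindent\textbf{On Section \ref{guide}.} That section is an informal guide, and it records where the ingredients come from. The proofs do not depend on it.

\section{Problems and solutions}\label{guide}

The thin part is a union of convex sets, one for each short isometry. We would like to build the nerve of this cover one vertex at a time, and to recognize the link of each vertex as a nerve of the same kind in a space with two fewer dimensions. Induction would then give the bound $\lfloor n/2\rfloor-1$. There are four problems.

\medskip\noindent\textbf{Finding two dimensions to lose.}
For a parabolic isometry we pass to the transverse space at a fixed point at infinity (see \cite{Le,CM}, and \cite{JW} for an application to ends). This loses one dimension. If the isometry acts nontrivially on the transverse space, we can reduce again. If it acts trivially, Lemma \ref{codimtwo} shows that two dimensions were lost already. The spaces that appear are not smooth and the actions on them are not discrete, but they inherit the Margulis lemma from $X$.

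\medskip\noindent\textbf{Short elements generate only virtually nilpotent groups.}
We keep only those short elements whose centralizer does not grow on passing to a certain power. This is a variant of the stable isometries of \cite{BGS}, and it is the source of the constant $C_n$. Bounded powers, and the codimension of fixed sets of rotations, play a similar role in \cite{Av}.

\medskip\noindent\textbf{Nilpotent groups are not abelian.}
The link of a vertex need not come from its centralizer. Commutators have translation length zero, so we treat elements of translation length zero separately. We replace them by commensurability classes of subgroups, as is done for abelian groups in \cite{ANP}. We then reduce links to normalizers, as Quillen \cite{Qu} and Bouc \cite{Bo} do for $p$-subgroups.

\medskip\noindent\textbf{A hyperbolic isometry may lose only one dimension.}
This happens when its minimal set has interior, as in a graph manifold. We handle all such isometries at once, by sweeping through their minimal sets with growing balls, in the spirit of Wegner \cite{We}. At a critical point where they span an $r$-flat in a $q$-dimensional space, the cells attached have dimension less than both $r$ and $q-r$. This mirrors the count in \cite{ANP}.

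\section{Setup and notation}

\subsection{Isometries}
We use \cite[Part II]{BH} for CAT(0) geometry. Write $d_g(x)=d(x,gx)$ and $|g|=\inf_Xd_g$, and call $g\in\Gamma$ \emph{null} if $|g|=0$. For an action on another space $Y$ we write $|g|_Y$ and $\Min_Y(g)$. The centralizer of $g$ in $G$ is $Z_G(g)$, and $Z(g)=Z_\Gamma(g)$.

Projection to a closed convex $g$-invariant set does not increase $d_g$. Neither does moving along a ray toward a point at infinity fixed by $g$. Finitely many commuting semisimple isometries have a nonempty common minimal set $Q\times\R^r$, on which they act trivially on $Q$ and by translations spanning $\R^r$. Finally, let $\gamma$ be a parabolic isometry of a proper CAT(0) space. Then there is a point at infinity which is fixed, together with its Busemann functions, by all isometries commuting with $\gamma$ \cite[II.8.26]{BH}.

\subsection{Margulis lemma}
There are $\mu>0$ and $I\geq2$, depending only on $n$, such that the elements of $\Gamma$ moving a given point less than $\mu$ generate a group with a nilpotent subgroup of index at most $I$ \cite{BGS}. Put
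\[
J=I!,\qquad C_n=J^n,\qquad \epsilon_n=\mu/2,
\]
and fix $0<\epsilon\leq\epsilon_n$. Any subgroup of such a group is finitely generated and has a normal nilpotent subgroup of index dividing $J$.

\subsection{Nilpotent groups}
The following facts about a finitely generated torsion-free nilpotent group $H$ are standard. Roots in $H$ are unique. A subgroup of infinite index has infinite index in its normalizer. If subgroups $H_1,\dots,H_k$ generate $H$, then finite index subgroups of the $H_i$ generate a finite index subgroup of $H$. If $H\leq\Gamma$, its rank (Hirsch length) is at most $n$.

\begin{lemma}\label{nilcrit}
Let $V$ be a finitely generated torsion-free group with a normal nilpotent subgroup $H$ of finite index. If $V$ acts trivially on $H^{ab}\otimes\Q$, then $V$ is nilpotent.
\end{lemma}
\begin{proof}
$V$ acts trivially on all lower central quotients of the rational Malcev Lie algebra of $H$. So $H$ lies in a term of the upper central series of $V$, and that term has finite index. By Baer's theorem some term of the lower central series of $V$ is finite, hence trivial.
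\end{proof}

\subsection{Slim complexes}
For $k\geq0$, call a space \emph{$k$-slim} if it is contractible or homotopy equivalent to a CW complex of dimension less than $k$. So $0$-slim means contractible or empty.

\begin{lemma}\label{glue}
Let $k\geq1$. Suppose a complex is obtained from a $k$-slim subcomplex by adding a well-ordered family of contractible subcomplexes, each meeting the union of everything before it in a $(k-1)$-slim subcomplex. Then it is $k$-slim.
\end{lemma}
\begin{proof}
Up to homotopy, each step either changes nothing or attaches the cone on a complex of dimension at most $k-2$. Transfinite induction gives an increasing family of CW complexes of dimension less than $k$, with compatible homotopy equivalences to the successive stages.
\end{proof}

\begin{lemma}\label{carrier}
Let $\phi\colon A'\to A$ be a simplicial map. Suppose that to each simplex $\tau$ of $A$ is assigned a set of vertices $\Sigma(\tau)\supset\tau$, increasing with $\tau$, all of whose finite subsets are simplices. If the full subcomplex on $\phi^{-1}\Sigma(\tau)$ is contractible for every $\tau$, then $\phi$ is a homotopy equivalence.
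\end{lemma}
\begin{proof}
The carrier lemma \cite[\S10]{Bj} gives a map $\psi\colon A\to A'$ taking each $\tau$ into that full subcomplex. It also shows that $\phi\psi$ and $\psi\phi$ are homotopic to the identity maps.
\end{proof}

If $\phi$ is the inclusion of a full subcomplex, the last hypothesis just says that each $\Sigma(\tau)$ contains a vertex of $A'$.

\subsection{Admissible spaces}
Call $Y$ \emph{admissible} if it is a proper CAT(0) space of finite dimension with curvature $\geq-1$ in the sense of Alexandrov. Let $q=\dim Y$. We need four facts; see \cite[Chapter 10]{BBI} for background. Fix a nonprincipal ultrafilter $\omega$.
\begin{itemize}
\item[(F1)] Nonempty closed convex subsets of $Y$, and ultralimits $\lim_\omega(Y,o_j)$, are admissible of dimension at most $q$. If $Y=Y'\times\R$, then $\dim Y'=q-1$.
\item[(F2)] A closed convex subset of dimension $q$ has interior points, and an isometry fixing it pointwise is trivial. Indeed, such a set has positive $q$-dimensional measure, so it contains a point that is regular both for it and for $Y$, and invariance of domain applies there. The second claim holds because geodesics do not branch.
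\item[(F3)] Each tangent cone of $Y$ is isometric to a closed convex cone spanning $\R^q$. This is because it is both CAT(0) and nonnegatively curved; see \cite[\S2]{KK}.
\item[(F4)] A group of isometries whose fixed set has dimension $q-1$ has order two. Indeed, it acts faithfully on the tangent cone at a fixed point, by orthogonal maps fixing a hyperplane.
\end{itemize}

\section{Transverse spaces, or where the second dimension goes}

Let $Y$ be admissible and $\xi\in\partial_\infty Y$. Write $t\mapsto x_t$ for the ray from $x$ to $\xi$. Let $b$ be the Busemann function with $b(o)=0$ at a basepoint $o$, so that $b(x_t)=b(x)-t$.

\subsection{Construction}
In $Y_\omega=\lim_\omega(Y,o_j)$, each $x\in Y$ determines a line
\[
\ell_x(s)=\lim\nolimits_\omega x_{j+b(x)-s}.
\]
These lines are parallel. The $1$-Lipschitz function $\lim_\omega(b+j)$ equals $s$ at $\ell_x(s)$, so in the flat strip between two of the lines the parametrizations are aligned. Put $\pi x=\ell_x(0)$ and let $Y_\xi$ be the closure of $\pi Y$. The closure of the union of the lines is then isometric to $Y_\xi\times\R$, and
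\begin{equation}\label{limit}
\lim_{t\to\infty}d(x_t,y_t)^2=d(\pi x,\pi y)^2+(b(x)-b(y))^2.
\end{equation}
In particular $(\pi,b)\colon Y\to Y_\xi\times\R$ is $1$-Lipschitz, $\pi$ is constant along rays to $\xi$, and the stabilizer of $\xi$ acts on $Y_\xi$.

Let $C\subset Y$ be closed and convex with $\xi\in\partial_\infty C$. For $x,y\in C$, the midpoints of $x_{t+b(x)}$ and $y_{t+b(y)}$ lie in $C$, and $\pi$ takes them to approximate midpoints of $\pi x$ and $\pi y$ as $t\to\infty$. So $\overline{\pi C}$ is convex. Moreover, for all $x\in Y$,
\begin{equation}\label{distance}
d(\pi x,\overline{\pi C})=\lim_{t\to\infty}d(x_t,C).
\end{equation}
Here $\leq$ holds because $\pi$ is $1$-Lipschitz, and $\geq$ holds because $d(\pi x,\pi y)=\lim d(x_{t+b(x)},y_{t+b(y)})$ for $y\in C$. Taking $C=Y$, we see that $Y_\xi\times\R$ is convex in $Y_\omega$. So $Y_\xi$ is admissible and $\dim Y_\xi\leq\dim Y-1$.

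\subsection{The second dimension}
\begin{lemma}\label{codimtwo}
Let $U$ be a finitely generated group of isometries of $Y$ that fixes $\xi$ and $b$. If $U$ has no fixed point in $Y$ and acts trivially on $Y_\xi$, then $\dim Y_\xi\leq\dim Y-2$.
\end{lemma}
\begin{proof}
Otherwise $Z=Y_\xi\times\R$ has full dimension in $Y_\omega$, so by (F2) it contains a ball $B(z,2\rho)$ of $Y_\omega$. We may assume $z=\ell_x(s)=\lim_\omega z_j$, where $z_j=x_{j+b(x)-s}$. By \eqref{limit}, the displacement of each generator of $U$ at $z_j$ tends to zero. The orbits of $U$ are unbounded, so there are $g_j\in U$ with $d(z_j,g_jz_j)\to\rho$. Then $z'=\lim_\omega g_jz_j$ lies in $Z$ and differs from $z$.

The maps $(\pi,b+j)\colon Y\to Z$ are $1$-Lipschitz and $U$-invariant. Their limit $f\colon Y_\omega\to Z$ is the identity on each line $\ell_y$, hence on $Z$. So $z'=f(z')=f(z)=z$, a contradiction.
\end{proof}

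\subsection{A center at infinity}
The next lemma is a variation on a known construction; compare \cite[Appendix 3]{BGS} and \cite{CL}.

\begin{lemma}\label{center}
Let $U$ be a finitely generated group of isometries of $Y$ without a fixed point, whose generators can simultaneously be made to have arbitrarily small displacement. Then some $\xi\in\partial_\infty Y$ is fixed by the normalizer of $U$ and satisfies:
\begin{itemize}
\item[(i)] $\xi\in\partial_\infty C$ for every nonempty closed convex $U$-invariant set $C$;
\item[(ii)] $\angle(\xi,\zeta)\leq\pi/2$ for every $\zeta\in\partial_\infty Y$ fixed by $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $U$-fixed points at infinity satisfying (i) and (ii). It is closed and convex in the Tits boundary, has diameter at most $\pi/2$, and is invariant under the normalizer. The Tits boundary is finite dimensional \cite[\S2]{CL}. A finite dimensional CAT(1) space of radius at most $\pi/2$ has a point fixed by all its isometries \cite[Proposition 1.4]{BL}. So it suffices to show that $\Omega\neq\emptyset$.

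Let $Y_j$ be the convex set of points moved at most $1/j$ by each generator, and let $p_j$ be the projection of $o$ to $Y_j$. The $p_j$ leave every compact set, so a subsequence converges to a $U$-fixed point $\xi$ at infinity. Changing $o$ moves the $p_j$ a bounded amount, so it does not change $\xi$.

For (i), take $o\in C$. Projection to $C$ preserves $Y_j$ and does not increase the distance to $o$, so $p_j\in C$. For (ii), the ray from $p_j$ to $\zeta$ stays in $Y_j$. Hence $\angle_{p_j}(o,\zeta)\geq\pi/2$, and so $\angle_o(p_j,\zeta)\leq\pi/2$. Thus $\angle_o(\xi,\zeta)\leq\pi/2$ for every $o$.
\end{proof}

\section{Models}

A \emph{model} for a subgroup $G\leq\Gamma$ is an admissible space $Y$ with an isometric $G$-action, together with a homomorphism $\chi$ from $G$ to a Euclidean vector space, such that the functions
\[
D_g(y)=\big(d(y,gy)^2+|\chi(g)|^2\big)^{1/2}
\]
have the following two properties.
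\begin{itemize}
\item[(M1)] For each $x\in X$ there is $y\in Y$ with $D_g(y)\leq d_g(x)$ for all $g\in G$.
\item[(M2)] For each $y\in Y$, finite $F\subset G$ and $\eta>0$, there is $x\in X$ with $d_g(x)<D_g(y)+\eta$ for all $g\in F$.
\end{itemize}
It follows that $|g|^2=|g|_Y^2+|\chi(g)|^2$. The space $X$, with $\chi=0$, is a model for every subgroup. Besides restricting to a subgroup, there are three ways to get new models from $Y$.
\begin{itemize}
\item Pass to a nonempty closed convex $G$-invariant subset.
\item If $Y=Y'\times\R$ and $G$ acts as a product, by translations on $\R$, pass to $Y'$ and append the translation homomorphism to $\chi$.
\item If $G$ fixes $\xi\in\partial_\infty Y$, pass to $Y_\xi$ and append $\chi_\xi(g)=b(gx)-b(x)$ to $\chi$. By \eqref{limit}, the new $D_g$ takes the value $\lim_tD_g(x_t)\leq D_g(x)$ at $\pi x$. This gives (M1), and also (M2) since $\pi Y$ is dense.
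\end{itemize}

Call an isometry of $Y$ \emph{wide} if it is hyperbolic and its minimal set has the same dimension as $Y$.

\begin{lemma}\label{centralizer}
Let $Y$ be a $q$-dimensional model for $G$. Suppose $\gamma\in G$ commutes with $G$ as an isometry of $Y$.
\begin{itemize}
\item[a)] If $\gamma$ acts nontrivially, then $G$ has a model of dimension at most $q-1$.
\item[b)] If $\gamma^2$ acts nontrivially and $\gamma$ is not wide, then $G$ has a model of dimension at most $q-2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\gamma$ is elliptic, pass to its fixed set and use (F2) and (F4). If it is hyperbolic, then $G$ preserves $\Min_Y(\gamma)=Y'\times\R$ and acts on $\R$ by translations, so pass to $Y'$. If it is parabolic, pass to $Y_\xi$, where $G$ fixes $\xi$ and its Busemann functions. This proves (a), and (b) in the first two cases. In the parabolic case, either $\gamma$ acts trivially on $Y_\xi$ and Lemma \ref{codimtwo} applies, or we can apply (a) to $Y_\xi$.
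\end{proof}

As a first use we recover some facts about nilpotent groups (compare \cite[\S7]{BGS}).

\begin{lemma}\label{simultaneous}
Let $V\leq\Gamma$ be finitely generated and nilpotent. Its null elements form a subgroup containing $[V,V]$. For every finite $F\subset V$ and $\eta>0$, there is $x\in X$ with $d_g(x)<|g|+\eta$ for all $g\in F$.
\end{lemma}
\begin{proof}
Take a model for $V$ of least dimension. By Lemma \ref{centralizer}(a), the image of $V$ in its isometry group has trivial center, so this image is trivial. Thus $D_g\equiv|\chi(g)|=|g|$. The null elements form the kernel of $\chi$, and (M2) gives $x$.
\end{proof}

\section{Stable elements and the set $T_\epsilon$}

Call $\gamma\in\Gamma$ \emph{stable} if $Z(\gamma^J)=Z(\gamma)$.

\begin{lemma}\label{stablenil}
Stable elements that all move one point less than $\mu$ generate a nilpotent group.
\end{lemma}
\begin{proof}
The group $V$ they generate has a normal nilpotent subgroup $H$ of index dividing $J$. Let $\gamma$ be one of the given elements. Then $\gamma^J\in H$, so $\Ad\gamma^J$ is unipotent on the rational Malcev Lie algebra of $H$. Every vector in this algebra has a nonzero multiple in $\log H$, so stability gives $\ker(\Ad\gamma^J-1)=\ker(\Ad\gamma-1)$. Any complex eigenvector of $\Ad\gamma$ lies in the complexification of the left side, so it has eigenvalue $1$. Thus $\gamma$ acts on $H^{ab}\otimes\Q$ unipotently and with finite order, hence trivially. Apply Lemma \ref{nilcrit}.
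\end{proof}

\begin{proposition}\label{stablepower}
If $|\gamma|<\mu/J^n$, then one of $\gamma,\gamma^J,\dots,\gamma^{J^n}$ is stable.
\end{proposition}
\begin{proof}
Put $\gamma_i=\gamma^{J^i}$. Let $o_j$ be the projection of a basepoint to the convex set $\{d_{\gamma_{n+1}}\leq|\gamma_{n+1}|+1/j\}$. Every element of $Z(\gamma_{n+1})$ has bounded displacement at the points $o_j$, so this group acts on $X_\omega=\lim_\omega(X,o_j)$. There $\gamma_{n+1}$ is semisimple, with the same translation length as on $X$, and so the same is true of each $\gamma_i$.

The $n+2$ sets $\Min_{X_\omega}(\gamma_i)$, $0\leq i\leq n+1$, increase and have dimensions between $0$ and $n$. So two consecutive ones have equal dimension, say those of $a=\gamma_i$ and $c=a^J$, where $i\leq n$. Let $P=\Min_{X_\omega}(c)$. If $c$ is elliptic, then $a$ fixes $P$ pointwise by (F2). If $c$ is hyperbolic, then $P=Q\times\R$ and $a$ acts trivially on $Q$, again by (F2). In both cases $a$ moves each $y\in P$ one $J$th of the way to $cy$. So any isometry of $X_\omega$ that commutes with $c$ also commutes with $a$ on $P$.

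We show that $a$ is stable. Let $h\in Z(c)$, $a'=hah^{-1}$ and $V=\langle a,a'\rangle$. Then $a'=a$ on $P$, and $c$ is central in $V$. Fix a point $\lim_\omega y_j$ of $P$. Both $a$ and $a'$ move it by $|a|<\mu$, so $V$ has a normal nilpotent subgroup $H$ of finite index. Write $H^{ab}$ additively, and let $\theta$ be the automorphism of $H^{ab}$ induced by $a$, so that $\theta^J=1$. For $v\in H^{ab}$, let $\|v\|_j$ be the least displacement at $y_j$ of an element of $H$ representing $v$. This is subadditive and has finite balls. A sequence in $H$ with bounded displacement at the $y_j$ defines an isometry of $X_\omega$ commuting with $c$. Hence, for each $k$,
\begin{equation}\label{almost}
\|v_j\|_j\text{ bounded}\quad\Longrightarrow\quad\lim\nolimits_\omega\|\theta^kv_j-v_j\|_j=0.
\end{equation}

Suppose that some $w=\theta v-v$ has infinite order. By \eqref{almost}, $\lim_\omega\|w\|_j=0$. Let $k_j$ be the least positive integer with $\|k_jw\|_j>1$, and write $k_j=Jl_j+s_j$ with $0\leq s_j<J$. Then $l_j<k_j$, so $\|l_jw\|_j\leq1$. Since $\sum_{k<J}\theta^kw=0$, we have
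\[
k_jw=s_jw+\sum_{k=0}^{J-1}\big(l_jw-\theta^k(l_jw)\big).
\]
By \eqref{almost}, $\lim_\omega\|k_jw\|_j=0$, which is a contradiction.

So $a$ acts trivially on $H^{ab}\otimes\Q$, and by the same argument so does $a'$. By Lemma \ref{nilcrit}, $V$ is nilpotent. Since $a^J=a'^J$, we get $a=a'$, that is, $h\in Z(a)$.
\end{proof}

\subsection{The set and its nerve}
Let $S=S_\epsilon$ be the set of stable $\gamma\neq1$ with $|\gamma|<\epsilon$. Write $S=S^0\sqcup S^+$, where $S^0$ consists of the null elements. Define
\[
T_\epsilon=\bigcup_{\gamma\in S}\{d_\gamma<\epsilon\}.
\]
Proposition \ref{stablepower} gives Theorem \ref{main}(a). It also shows that every nontrivial null element has a power in $S^0$.

Let $L=L_\epsilon$ be the complex with vertex set $S$ whose simplices are the finite sets generating nilpotent groups. By Lemmas \ref{simultaneous} and \ref{stablenil}, $L$ is the nerve of the above cover of $T_\epsilon$ by convex open sets. So the partition of unity proportional to $\max(\epsilon-d_\gamma,0)$ gives a $\Gamma$-map $T_\epsilon\to L$ that is a homotopy equivalence.

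For $G\leq\Gamma$ and $B\subset S^+\cap G$, let $L(G,B)$ be the full subcomplex of $L$ on $B\cup(S^0\cap G)$.

\begin{lemma}\label{link}
Let $\gamma\in(S^+\cap G)\setminus B$. The inclusion of $L(Z_G(\gamma),B\cap Z(\gamma))$ in the link of $\gamma$ in $L(G,B\cup\{\gamma\})$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
For a simplex $\tau$ of the link, let $\Sigma(\tau)$ be the set of vertices of $L(G,B)$ lying in the nilpotent group $V=\langle\tau,\gamma\rangle$. By Lemma \ref{carrier}, it suffices to find one of them that commutes with $\gamma$. If $V$ is abelian, take any vertex of $\tau$. Otherwise $[V,V]$ contains a nontrivial central element of $V$. This element is null, so it has a power in $S^0$.
\end{proof}

\section{Sweeping through minimal sets}

\subsection{Arrangements}
Let $G\leq\Gamma$ and $W\subset S^+\cap G$. An \emph{arrangement} for $(G,W)$ is a model $Y$ for $G$, together with closed convex sets $P_\beta\subset Y$ for $\beta\in W$, satisfying the conditions below. Here $\sigma$ is any nonempty finite commuting subset of $W$, and $P_\sigma=\bigcap_{\beta\in\sigma}P_\beta$.
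\begin{itemize}
\item[(A0)] Each $\beta\in W$ is central in every nilpotent subgroup of $G$ containing it.
\item[(A1)] Each $\beta\in W$ is hyperbolic on $Y$, and $P_\beta$ is a $Z_G(\beta)$-invariant subset of $\Min_Y(\beta)$.
\item[(A2)] $P_\sigma\neq\emptyset$, and $d(y,P_\sigma)\leq\sum_{\beta\in\sigma}d(y,P_\beta)$ for all $y\in Y$.
\end{itemize}
These imply that each point of $P_\sigma$ lies in a flat $\R^r\subset P_\sigma$ on which $\sigma$ acts by translations spanning $\R^r$. The number $r=r(\sigma)\geq1$ is the rank of the quadratic form $|g|_Y^2$ on $\langle\sigma\rangle$. The last condition is:
\begin{itemize}
\item[(A3)] If $\tau\subset\sigma$ and $r(\tau)=r(\sigma)$, then $P_\tau=P_\sigma$.
\end{itemize}

\begin{lemma}\label{wide}
Let $Y$ be a model for $G$ on which no nontrivial null element of $G$ is elliptic. If all elements of $W$ are wide on $Y$, then the sets $P_\beta=\Min_Y(\beta)$ form an arrangement.
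\end{lemma}
\begin{proof}
Suppose $\beta$ is not central in a nilpotent subgroup of $G$. Taking repeated commutators with $\beta$, we find $v$ in this subgroup such that $z=\beta^{-1}(v^{-1}\beta v)$ is nontrivial and commutes with $\beta$. Then $z$ is null. It is also a product of two commuting semisimple isometries of $Y$. So it is elliptic, contrary to hypothesis. This proves (A0), and (A1) is clear.

If $\beta$ and $\beta'$ commute, projection to $P_\beta$ maps $P_{\beta'}$ into itself, so it does not increase the distance to $P_{\beta'}$. Projecting to the sets $P_\beta$, $\beta\in\sigma$, one after another gives (A2).

The union of all lines parallel to an axis of $\beta$ is a product $Q\times\R$, and $\beta$ fixes a subset of $Q$ of full dimension. By (F2), this union equals $P_\beta$. Now let $r(\tau)=r(\sigma)$ and $\beta\in\sigma$. The flats of $\tau$ and of $\sigma$ through a point of $P_\sigma$ coincide, and they contain an axis of $\beta$. All the flats of $\tau$ are parallel, so every point of $P_\tau$ lies on a line parallel to this axis. This gives (A3).
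\end{proof}

\subsection{The sweep}
\begin{proposition}\label{sweep}
If $(G,W)$ has an arrangement of dimension $q$, then the complex of finite commuting subsets of $W$ is $\lfloor q/2\rfloor$-slim.
\end{proposition}
\begin{proof}
We begin with two observations. The function $D_\beta$ is $2$-Lipschitz, and it equals $|\beta|<\mu/2$ on $P_\beta$. So (M2), Lemma \ref{stablenil} and (A0) give
\begin{equation}\label{near}
\text{if $P_\beta$ and $P_{\beta'}$ come within $\mu/4$ of one point, then $\beta\beta'=\beta'\beta$.}
\end{equation}
Next, extend $r$ and $P$ to infinite commuting sets $\Theta\subset W$ by taking the maximum and the intersection. Then $\Theta$ has a subset $\sigma$ with $|\sigma|=r(\sigma)=r(\Theta)\leq q$, and $P_\Theta=P_\sigma$ by (A3). Thus (A3) holds for infinite sets too, and
\begin{equation}\label{regular}
d(y,P_\Theta)\leq q\sup_{\beta\in\Theta}d(y,P_\beta).
\end{equation}

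If $q\leq1$, then either $W$ is empty or every $P_\beta$ is the whole line $Y$. By \eqref{near} the complex is then empty or a simplex. So assume $q\geq2$. Fix $o\in Y$. For a simplex $\sigma$, let $p(\sigma)$ be the point of $P_\sigma$ closest to $o$, and let $R(\sigma)=d(o,p(\sigma))$.

\smallskip\noindent\textbf{Step 1: the values of $R$ are well-ordered.}
Suppose $R(\sigma_j)$ is strictly decreasing. We may assume $p(\sigma_j)\to p$, so that $d(o,p)<R(\sigma_j)$ for all $j$. By \eqref{near}, the set $\Theta_k=\bigcup_{j\geq k}\sigma_j$ is commuting for large $k$. Its rank $r(\Theta_k)$ is eventually constant, so $P_{\Theta_k}$ is eventually a fixed set $P$. By \eqref{regular},
\[
d(p,P)\leq q\sup_{j\geq k}d(p,p(\sigma_j))\to0.
\]
So $p\in P\subset P_{\sigma_j}$ for large $j$, a contradiction.

\smallskip\noindent\textbf{Step 2: the filtration.}
Well-order the points $p(\sigma)$ so that the distance to $o$ is nondecreasing. For each such point $p$, the set $W_p=\{\beta\mid p\in P_\beta\}$ is commuting, so it spans a possibly infinite simplex. These simplices cover the complex. Closest points are unique, so the simplex on $W_p$ meets the earlier ones in
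\[
\Lambda=\{\tau\subset W_p\mid R(\tau)<d(o,p)\}.
\]
By Lemma \ref{glue}, it suffices to show that $\Lambda$ is $(\lfloor q/2\rfloor-1)$-slim. If $p=o$, it is empty. Otherwise put $r=r(W_p)$, and note that $p$ is the point of $P_{W_p}$ closest to $o$. We show that $\Lambda$ is both $(r-1)$-slim and $(q-r-1)$-slim. This is enough, since $\min(r,q-r)\leq\lfloor q/2\rfloor$.

\smallskip\noindent\textbf{Step 3: $\Lambda$ is $(r-1)$-slim.}
The elements of $W_p$ act by nonzero translations on an $r$-flat through $p$. Send each simplex $\tau$ of $\Lambda$ to the linear span of its translation vectors. By (A3), this span is a proper subspace of $\R^r$, and the elements of $W_p$ whose vectors lie in it span a simplex of $\Lambda$. By Quillen's fiber lemma \cite[Proposition 1.6]{Qu}, $\Lambda$ is homotopy equivalent to the poset of these spans. That poset has dimension at most $r-2$.

\smallskip\noindent\textbf{Step 4: $\Lambda$ is $(q-r-1)$-slim.}
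Let $\T\subset\R^q$ be the tangent cone of $Y$ at $p$, and let $\T_\tau\subset\T$ be that of $P_\tau$, for finite $\tau\subset W_p$. Each $\T_\tau$ contains the $r$-dimensional subspace $\Pi$ tangent to the flat, so it is invariant under translation by $\Pi$. The unit vector $v$ pointing to $o$ is orthogonal to $\Pi$. By the first variation formula, $\tau\in\Lambda$ if and only if $\langle v,\cdot\rangle$ takes a positive value on $\T_\tau$. Equivalently, $\T_\tau$ meets the $(q-r-1)$-dimensional affine space
\[
A=\{z\in\Pi^\perp\mid\langle v,z\rangle=1\}.
\]

Put $\eta=1/(q+1)$ and $O_\beta=\{z\in A\mid d(z,\T_\beta)<\eta\}$. These sets are convex and open in $A$. If $\tau\in\Lambda$, then $\bigcap_{\beta\in\tau}O_\beta\neq\emptyset$. Conversely, let $z$ lie in this intersection, and let $z'$ be its projection to $\T$. Then $|z-z'|<\eta$, and $d(z',\T_\beta)<\eta$ for $\beta\in\tau$. Blowing up \eqref{regular} at $p$ gives $d(z',\T_\tau)<q\eta$. So $d(z,\T_\tau)<1$, which forces $\langle v,\cdot\rangle$ to take a positive value on $\T_\tau$.

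Thus $\Lambda$ is the nerve of the nonempty sets $O_\beta$, and it is homotopy equivalent to an open subset of $\R^{q-r-1}$. An open subset of $\R^e$ is $e$-slim for every $e\geq0$.
\end{proof}

\section{Null subgroups and their normalizers}\label{nullsection}

By a \emph{class} we mean a commensurability class of finitely generated nilpotent subgroups of $\Gamma$ consisting of null elements. We denote the trivial class by $1$. Classes are ordered by inclusion of representatives, and a strictly larger class has strictly larger rank. A class \emph{lies in} $G$ if it has a representative in $G$.

A finite family of classes and elements of $S^+$ is \emph{compatible} if those elements, together with suitable representatives of the classes, generate a nilpotent group. Compatible classes have a join, namely the class of the group generated by such representatives. For a class $u$, let $\K(G,W,u)$ be the complex whose vertices are the elements of $W$ and the classes $v>u$ lying in $G$, and whose simplices are the compatible families.

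\begin{lemma}\label{convert}
$L(G,W)$ is homotopy equivalent to $\K(G,W,1)$.
\end{lemma}
\begin{proof}
Let $\phi$ fix $W$ and send $g\in S^0\cap G$ to the class of $\langle g\rangle$. For a simplex $\tau$ of $\K(G,W,1)$, let $w$ be the join of its classes, with $w=1$ if there are none. Let $\Sigma(\tau)$ consist of $\tau\cap W$ and all classes $v$ with $1<v\leq w$. Choose a representative $H\leq G$ of $w$ that generates a nilpotent group with $\tau\cap W$.

The full subcomplex on $\phi^{-1}\Sigma(\tau)$ is nonempty. Given a finite subcomplex of it, replace each null vertex by a stable power lying in $H$. This map is contiguous to the inclusion, and its image lies in one simplex. So the full subcomplex is contractible, and Lemma \ref{carrier} applies.
\end{proof}

\subsection{Losing two dimensions for a normalizer}
Let $U\leq G$ represent a class $v$. Put $U_1=U$, and let $U_{k+1}$ be the intersection of all subgroups of index at most $k$ in $U_k$. Each $U_{k+1}$ is characteristic and of finite index in $U_k$, and every representative of $v$ contains some $U_k$. Define
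\[
N=\bigcup_kN_G(U_k),\qquad W'=\{\beta\in W\mid\beta\text{ centralizes some }U_k\}.
\]
The union is increasing, so $N$ is a subgroup. It contains $U$ and $W'$.

\begin{lemma}\label{normalizer}
Suppose $(G,W)$ has an arrangement $Y$ of dimension $q$, and no $U_k$ acts trivially on $Y$. Then $(N,W')$ has an arrangement of dimension at most $q-2$.
\end{lemma}
\begin{proof}
Condition (A0) is inherited. For each finite commuting $\sigma\subset W'$, the set $P_\sigma$ is $U_k$-invariant for large $k$, by (A1).

\smallskip\noindent\emph{Case 1: $U$ has a fixed point in $Y$.}
The sets $\Fix(U_k)$ increase, and $U_k$ acts on $\Fix(U_{k+1})$. By (F2), they are eventually equal to one set $Y'$, which is $N$-invariant. No finite index subgroup of $U$ acts trivially on $Y$, so (F2) and (F4) give $\dim Y'\leq q-2$. Projection to $P_\sigma$ maps $Y'$ into itself. So $P_\sigma\cap Y'$ is nonempty, and it has the same distance as $P_\sigma$ from each point of $Y'$. Translation lengths on $Y'$ and on $Y$ agree. Hence the sets $P_\beta\cap Y'$ form an arrangement in $Y'$.

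\smallskip\noindent\emph{Case 2: $U$ has no fixed point in $Y$.}
Then no $U_k$ has one. By Lemma \ref{simultaneous} and (M1), Lemma \ref{center} applies to $U_k$ and gives a point $\xi_k$. Let $\xi$ be an accumulation point of the $\xi_k$ in the cone topology. Then $\xi$ is fixed by $N$, and it lies in $\partial_\infty P_\sigma$ for all $\sigma$ as above.

Let $\beta\in W'$. For large $k$, both ends of an axis of $\beta$ are fixed by $U_k$. By Lemma \ref{center}(ii), the Busemann function of $\xi_k$ is nonincreasing along this axis in both directions, hence constant on it. The same then holds for $\xi$, so $\chi_\xi(\beta)=0$. It follows that the elements of $\langle W'\rangle$ have the same translation lengths on the model $Y_\xi$ as on $Y$. In particular the function $r$ is unchanged.

Put $P'_\sigma=\overline{\pi P_\sigma}$. By \eqref{distance} and the density of $\pi Y$, the inequality in (A2) holds for these sets. It implies that $P'_\sigma=\bigcap_{\beta\in\sigma}P'_\beta$. Conditions (A1) and (A3) are now immediate. So we have an arrangement for $(N,W')$ in $Y_\xi$, of dimension at most $q-1$.

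The group $U$ is null, so $\chi_\xi$ vanishes on it. If some $U_k$ acts trivially on $Y_\xi$, Lemma \ref{codimtwo} gives $\dim Y_\xi\leq q-2$. Otherwise, apply the construction of Case 1 or Case 2 once more, to $Y_\xi$. This leaves $N$ and $W'$ unchanged and lowers the dimension again.
\end{proof}

\subsection{Adding the classes}
\begin{proposition}\label{classes}
If $(G,W)$ has an arrangement $Y$ of dimension $q$, then $\K(G,W,u)$ is $\lfloor q/2\rfloor$-slim for every class $u$.
\end{proposition}
\begin{proof}
We use induction on $q$. Suppose first that some vertex $v$ has a representative $U\leq G$ acting trivially on $Y$. We claim that the complex is a cone with apex $v$.

Given a simplex $\tau$, choose representatives in $G$ of its classes that generate a nilpotent group with $\tau\cap W$. Let $F\subset S$ consist of $\tau\cap W$ and stable powers of generators of these representatives. By Lemma \ref{simultaneous} and (M1), there is $y\in Y$ with $D_g(y)<\epsilon$ for all $g\in F$. Add to $F$ stable powers of generators of $U$; for these, $D_g$ vanishes identically. By (M2) and Lemma \ref{stablenil}, the enlarged set generates a nilpotent group. So $\tau\cup\{v\}$ is compatible, proving the claim.

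Now suppose there is no such vertex. The full subcomplex on $W$ is $\lfloor q/2\rfloor$-slim by (A0) and Proposition \ref{sweep}. Add the classes one at a time, in a well-order along which the rank is nonincreasing. Consider the moment when $v$ is added, and form $N$ and $W'$ as above. By Lemma \ref{normalizer} and induction, $q\geq2$ and $\K'=\K(N,W',v)$ is $(\lfloor q/2\rfloor-1)$-slim. Also $\K'$ is a full subcomplex of the link of $v$ at this moment. By Lemma \ref{glue}, it suffices to show that its inclusion in the link is a homotopy equivalence.

For a simplex $\tau$ of the link, let $w$ be the join of $v$ with the classes in $\tau$. Let $\Sigma(\tau)$ consist of $\tau\cap W$ and the previously added classes that are at most $w$. By Lemma \ref{carrier}, we need only find a vertex of $\K'$ in $\Sigma(\tau)$. By (A0), any element of $\tau\cap W$ lies in $W'$. If there is none, then $\tau$ contains a class other than $v$ whose rank is at least that of $v$, so $w>v$. A representative $H\leq G$ of $w$ then contains some $U_k$ with infinite index. The class of $N_H(U_k)$ is larger than $v$, is at most $w$, and lies in $N$. It is the required vertex.
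\end{proof}

\section{Finishing the proof of Theorem \ref{main}}

Since $T_\epsilon\simeq L(\Gamma,S^+)$ and $X$ is an $n$-dimensional model for $\Gamma$, part (b) of the theorem is a special case of the following.

\begin{proposition}
If $G\leq\Gamma$ has a model $Y$ of dimension $q$, then $L(G,B)$ is $\lfloor q/2\rfloor$-slim for every $B\subset S^+\cap G$.
\end{proposition}
\begin{proof}
We use induction on $q$.

\smallskip\noindent\emph{Case 1: some nontrivial null element $g\in G$ is elliptic on $Y$.}
Take a finite subcomplex of $L(G,B)$. For each of its simplices $\sigma$, use (M1) to choose $y_\sigma\in Y$ with $D_\beta(y_\sigma)<\epsilon$ for all $\beta\in\sigma$. Point stabilizers in the isometry group of $Y$ are compact, so some positive power of $g$ moves all the $y_\sigma$ less than $\epsilon/C_n$. By Proposition \ref{stablepower}, a further power $g'\in S^0$ moves them less than $\epsilon$. Since $\chi(g')=0$, property (M2) shows that the finite subcomplex lies in the star of $g'$. So $L(G,B)$ is contractible.

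\smallskip\noindent\emph{Case 2: Case 1 fails, and $\gamma^2$ acts trivially on $Y$ for some $\gamma\in B$.}
For $h\in G$, the commutator $[\gamma^2,h]$ acts trivially on $Y$ and is killed by $\chi$. It is therefore null and elliptic, hence trivial. So $\gamma^2$ is central in $G$. Since $J$ is even and $\gamma$ is stable, $\gamma$ is central as well. Thus $L(G,B)$ is a cone with apex $\gamma$.

\smallskip\noindent\emph{Case 3: neither of the above holds.}
Let $W$ be the set of elements of $B$ that are wide on $Y$. By Lemmas \ref{wide} and \ref{convert} and Proposition \ref{classes}, $L(G,W)$ is $\lfloor q/2\rfloor$-slim. Add the elements $\gamma\in B\setminus W$ one at a time. By Lemma \ref{centralizer}(b), $Z_G(\gamma)$ has a model of dimension at most $q-2$; in particular $q\geq2$. By Lemma \ref{link} and induction, the link along which $\gamma$ is attached is $(\lfloor q/2\rfloor-1)$-slim. Lemma \ref{glue} finishes the proof.
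\end{proof}

\section{Ends: proofs of Theorem \ref{ends} and Corollary \ref{cd}}

Assume that $M$ has finite volume. An embedded ball in $M$ has at least its Euclidean volume, so each $M\setminus M_{<\epsilon}$ is compact. These sets exhaust $M$.

\begin{proof}[Proof of Theorem \ref{ends}]
Choose $\epsilon$ with $M_{<\epsilon}\subset E$, and a smaller collar $E'\subset M_{<\epsilon/C_n}$. The homotopy equivalence $\widetilde E'\to\widetilde E$ factors through $T_\epsilon$. This proves (a).

For (b), let $\epsilon\leq\epsilon_n$ be less than the length of every closed geodesic, so that all elements of $S_\epsilon$ are parabolic. We claim that $T_\eta\to T_\epsilon$ is a homotopy equivalence for every $0<\eta<\epsilon$. Granting this, choose $\eta$ and collars $E''\subset E'\subset E$ with
\[
\widetilde E''\subset T_\eta\subset\widetilde E'\subset T_\epsilon.
\]
The composite of any two consecutive inclusions is a homotopy equivalence. Hence all three inclusions are, and (b) follows.

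To prove the claim, pass to nerves, and build $L_\epsilon$ from $L_\eta$ by adding the vertices $\gamma\in S_\epsilon\setminus S_\eta$ one at a time. It suffices to show that each link is contractible. By Lemma \ref{link}, it is enough to show that the link is nonempty and that any finite subcomplex $A$ of it with vertices in $Z(\gamma)$ is null-homotopic in the link.

Let $\xi\in\partial_\infty X$ be fixed, with its Busemann function $b$, by $Z(\gamma)$. A ray $x_t$ to $\xi$ does not project into a compact subset of $M$. This is the divergent ray argument of \cite{ANP}, which we recall. If $g_jx_j$ were bounded for some $g_j\in\Gamma$, then $g_j\gamma g_j^{-1}$ would be constant along a subsequence. The elements $g_j^{-1}g_i\in Z(\gamma)$ would then move $x_i$ to within a bounded distance of $x_j$, contradicting the invariance of $b$.

For each simplex $\tau$ of $A$, and for $\tau=\emptyset$, choose a point $x^\tau$ moved less than $\epsilon$ by all of $\tau\cup\{\gamma\}$. Along the rays $x_t^\tau$ to $\xi$, these inequalities persist and the mutual distances stay bounded. By the previous paragraph, there are times $t_j$ and elements $h_j\neq1$ whose displacement at $x_{t_j}^\emptyset$ tends to zero. The $h_j$ define an elliptic isometry of the proper space $\lim_\omega(X,x_{t_j}^\emptyset)$, and some positive power of it moves each point $\lim_\omega x_{t_j}^\tau$ less than $\eta/C_n$. So, by Proposition \ref{stablepower}, for some $j$ a power $g\in S_\eta$ of $h_j$ moves every $x_{t_j}^\tau$ less than $\eta$. Then $g$ is a vertex of the link, and $A$ lies in its star there.
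\end{proof}

\begin{proof}[Proof of Corollary \ref{cd}]
Exhaust $M$ by compact codimension zero submanifolds $M_i$, with preimages $X_i\subset X$. Let $F$ be a free $\Z\Gamma$-module and $k<\lceil n/2\rceil$. Twisting $F$ by the orientation character gives a free module again. So Poincar\'e--Lefschetz duality identifies $H^k(M_i;F)$, naturally in $i$, with a direct sum of copies of
\[
H_{n-k}(X,X\setminus X_i)\cong H_{n-k-1}(X\setminus X_i).
\]
For $j$ much larger than $i$, the inclusion $X\setminus X_j\to X\setminus X_i$ factors through some $T_\epsilon$. Since $n-k-1\geq\lfloor n/2\rfloor$, the map $H^k(M_j;F)\to H^k(M_i;F)$ is then zero. The same holds in degree $k-1$, so the Milnor exact sequence gives $H^k(\Gamma;F)=0$. Finally, a group of finite cohomological dimension $c$ has $H^c(\Gamma;F)\neq0$ for some free module $F$ \cite[VIII.2.3]{Br}.
\end{proof}

\section{Equivariant collapse: proof of Theorem \ref{equivariant}}

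Here $S^+=\emptyset$. Let $\P(G,u)$ be the poset of classes $v>u$ lying in $G$. Sending a simplex of $L$ to the class of the group it generates gives a $\Gamma$-map from the barycentric subdivision of $L$ to $|\P(\Gamma,1)|$. Its fibers in the sense of Quillen are contractible by the proof of Lemma \ref{convert}, so it is a homotopy equivalence. It remains to prove the following statement and apply it with $G=H=\Gamma$, $u=1$ and $Y=X$.

\smallskip\noindent\textbf{Claim.} \emph{Suppose $G$ has a $q$-dimensional model $Y$, and $H\leq\Gamma$ preserves $\P=\P(G,u)$ under conjugation. Then $|\P|$ is $H$-homotopy equivalent to a point or to an $H$-CW complex of dimension less than $\lfloor q/2\rfloor$.}

\smallskip
We use induction on $q$. Suppose some class in $\P$ is compatible with every class in $\P$. The classes with this property are closed under joins and have bounded rank, so there is a largest one, $z$. It is $H$-invariant, and $w\leq w\vee z\geq z$ is an equivariant contraction of $|\P|$.

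Otherwise, by the first part of the proof of Proposition \ref{classes}, no $v\in\P$ has a representative acting trivially on $Y$. By Lemma \ref{normalizer} with $W=\emptyset$, the group $N$ associated to $v$ has a model of dimension at most $q-2$. A class of $\P$ lies in $N$ exactly when one of its representatives normalizes a representative of $v$. So $\P(N,v)$ is invariant under the stabilizer $H_v$. For $w>v$ in $\P$, let $w'$ be the largest class that is at most $w$ and lies in $N$; it is represented by the intersection of $N$ with a representative of $w$. We saw in the proof of Proposition \ref{classes} that $w'>v$. Thus $w\mapsto w'$ gives an $H_v$-equivariant deformation retraction of $|\P_{>v}|$ onto $|\P(N,v)|$.

By induction, $|\P_{>v}|$ is therefore $H_v$-homotopy equivalent to a point or to a complex of dimension less than $\lfloor q/2\rfloor-1$. Now build $|\P|$ in finitely many stages, in order of decreasing rank. Each stage attaches the cones on $|\P_{>v}|$ for all $v$ of one rank. Up to equivariant homotopy, each orbit of cones either changes nothing or adds cells of dimension less than $\lfloor q/2\rfloor$. This proves the claim and the theorem. \qed

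\end{document}
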